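\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\supp{\operatorname{supp}}
\newcommand\tr{\operatorname{tr}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\R{\mathbb{R}}
\newcommand\one{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Localisation on stratified groups]{Almost everywhere localisation for spectral sums on stratified groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Carbery--Soria localisation principle fails for sub-Laplacians on stratified groups: the spectral sums of an $L^2$ function may diverge almost everywhere on an open set where the function vanishes. On a group of step three, no spectral weight of smaller order than the Rademacher--Menshov logarithm restores localisation, and this is best possible. The principle already fails in step two, where a Besicovitch set forces a loss of $(\log R)^{1/2}$. On M\'etivier groups, which include the Heisenberg and Heisenberg-type groups, we prove that the loss is at most $(\log R)^{1/2}$.
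\end{abstract}

\maketitle

\section{Introduction and statements of results}

Whether the spherical partial Fourier integrals of a function $f\in L^2(\R^d)$ converge almost everywhere is a well-known open question for $d\geq2$. Away from the support of $f$ the answer is known. The localisation principle of Carbery and Soria \cite{CS} states that these integrals tend to zero almost everywhere on any open set where $f$ vanishes. The corresponding statement for multiple Fourier series is due to Ashurov \cite{Ash}.

In this paper we consider the localisation problem on a stratified Lie group $G$. Let $X_1,\dots,X_k$ be a basis of the first layer of its Lie algebra, regarded as left-invariant vector fields, and set
\[
L=-\sum_jX_j^2,\qquad S_R=\one_{[0,R]}(L).
\]
The convolution kernel of $S_R$ is square-integrable, so $S_R$ is bounded from $L^2(G)$ to the bounded continuous functions. We ask whether
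\begin{equation}\label{loc}
\lim_{R\to\infty}S_Rf(x)=0\quad\text{for almost every }x\notin\supp f
\end{equation}
for all $f\in L^2(G)$, and if not, how much regularity \eqref{loc} requires.

This question was taken up on the Heisenberg groups by Garg and Jotsaroop \cite{GJ}, whose results give $S_Rf=o(R^\varepsilon)$ almost everywhere off the support of $f$, for every $\varepsilon>0$. Horwich and Martini \cite{HM} subsequently asked about a localisation principle on groups of Heisenberg type. The weakest hypothesis that we know to imply \eqref{loc} comes from a theorem of Meaney, M\"uller and Prestini, which extends a Euclidean result of \cite{CS}; see also \cite{CDY}.

\begin{theorem}[\cite{MMP}]\label{known}
Let $L$ be a sub-Laplacian on a connected Lie group. If $\log(2+L)f\in L^2$ then $S_Rf\to f$ almost everywhere.
\end{theorem}

Theorem \ref{known} rests on the Rademacher--Menshov inequality and makes no use of the support of $f$. One might expect \eqref{loc} to require much less. Counterexamples to almost everywhere convergence have recently been found on compact manifolds \cite{Lusin}, but on a stratified group the spectrum is absolutely continuous, and waves eventually leave every compact set, as they do in $\R^d$. Nevertheless, we shall see that in general nothing is gained off the support.

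\subsection*{The failure of localisation}
Throughout, $\omega_1,\omega_2:[0,\infty)\to[1,\infty)$ are nondecreasing functions. Our main result is the following.

\begin{theorem}\label{main}
There is a sub-Laplacian $L$ on a stratified group $G$ of step three with the following property. Suppose that
\begin{equation}\label{hyp}
\omega_1(R)\omega_2(R)=o(\log R)\quad\text{as }R\to\infty.
\end{equation}
Then for every nonempty bounded open set $O\subset G$ there is a function $f$, vanishing on $O$, such that $\omega_1(L)f\in L^2(G)$ and
\begin{equation}\label{div}
\limsup_{R\to\infty}\frac{|S_Rf(x)|}{\omega_2(R)}=\infty\quad\text{for almost every }x\in O.
\end{equation}
\end{theorem}

A different mechanism produces a counterexample in step two, the lowest step possible.

\begin{theorem}\label{steptwo}
There is a sub-Laplacian on a $14$-dimensional stratified group of step two for which the conclusion of Theorem \ref{main} holds, with \eqref{hyp} replaced by $\omega_1(R)\omega_2(R)=o((\log R)^{1/2})$.
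\end{theorem}

\subsubsection*{Remarks}
\begin{itemize}
\item[(i)] Taking $\omega_1=\omega_2=1$ in either theorem disproves \eqref{loc}.
\item[(ii)] Taking $\omega_2=1$ in Theorem \ref{main} and comparing with Theorem \ref{known}, we see that $\log(2+L)$ is the optimal weight for localisation in the class of stratified groups.
\item[(iii)] The group in Theorem \ref{main} is the product of the free nilpotent group of step three on five generators with a six-dimensional group of step two. We have not tried to minimise dimensions.
\end{itemize}

\subsection*{M\'etivier groups}
Both counterexamples use a degeneracy of the Lie bracket, which allows a wave to circulate rapidly in the first layer while barely moving in the second. Recall that a group of step two, with Lie algebra $\mathfrak g_1\oplus\mathfrak g_2$, is a \emph{M\'etivier group} if the form $\lambda([\cdot,\cdot])$ is nondegenerate on $\mathfrak g_1$ for every nonzero $\lambda\in\mathfrak g_2^*$. On such groups the support condition does help.

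\begin{theorem}\label{positive}
Let $L$ be a sub-Laplacian on a M\'etivier group $G$, and let $f\in L^2(G)$. Then $S_Rf=o((\log R)^{1/2})$ almost everywhere off the support of $f$. If $(\log(2+L))^{1/2}f\in L^2(G)$ then \eqref{loc} holds.
\end{theorem}

This halves the power of the logarithm provided by Theorem \ref{known} on the groups considered in \cite{GJ} and \cite{HM}. We do not decide whether the logarithm may be removed altogether on those particular groups.

\subsubsection*{Organisation of the paper}
Section \ref{prelim} reduces the counterexamples to the construction of certain test functions, and introduces the step-two groups that we use. Theorems \ref{main}, \ref{steptwo} and \ref{positive} are proved in Sections \ref{secmain}, \ref{sectwo} and \ref{secpos} respectively. We write $A\lesssim B$ if $A\leq CB$ with $C$ independent of the large parameters in the argument, and $A\sim B$ if $A\lesssim B\lesssim A$. The dilations of $G$ are denoted by $\delta_r$.

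\section{Test functions and a family of step-two groups}\label{prelim}

\subsection{A superposition principle}
The following is a localised form of the random translation argument of Stein \cite{Stein}.

\begin{proposition}\label{super}
Let $0<\alpha\leq1$. Suppose that there are a constant $C_0$, a compact set $\mathcal C\subset G$ and a neighbourhood $V$ of the identity with the following property. For arbitrarily large $n$ there exist functions $f_n$, $\mathcal E_n$, a set $A_n\subset\mathcal C$ of positive measure and a finite set $\mathcal R_n\subset[n,n^{C_0}]$ such that
\begin{itemize}
\item[(a)] $f_n$ vanishes on $A_nV$;
\item[(b)] $\|f_n\|_2+n^{-C_0}\|Lf_n\|_2+\|\mathcal E_n\|_2\lesssim1$;
\item[(c)] $\max_{R\in\mathcal R_n}|S_Rf_n|+|\mathcal E_n|\gtrsim(\log n)^\alpha|A_n|^{-1/2}$ on $A_n$.
\end{itemize}
Then the conclusion of Theorem \ref{main} holds whenever $\omega_1(R)\omega_2(R)=o((\log R)^\alpha)$.
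\end{proposition}

\begin{proof}
By Chebyshev's inequality, $|\mathcal E_n|\lesssim|A_n|^{-1/2}$ on half of $A_n$. Discarding the other half, we may assume that $\mathcal E_n=0$. After a fixed dilation we may also assume that $O^{-1}O\subset V$; we then have $\mathcal R_n\subset[n^{1/2},n^{C_0}]$ for large $n$. Since $\omega_1(R)\lesssim1+R^{1/2}$, splitting the spectrum at $n^{2C_0}$ and using (b) gives
\begin{equation}\label{graph}
\|\omega_1(L)f_n\|_2\lesssim\omega_1(n^{2C_0}).
\end{equation}
The open set $Y_n=OA_n^{-1}$ has measure $O(1)$. If $y\in Y_n$ then $y^{-1}O\subset A_nV$, and so $f_n(y^{-1}\cdot)$ vanishes on $O$.

Choose $n_j$ increasing so quickly that the numbers
\[
c_j=j^2\omega_2(n_j^{C_0})(\log n_j)^{-\alpha}
\]
satisfy $c_j\omega_1(n_j^{2C_0})\leq2^{-j}$. Let $M_j=\lceil j|Y_{n_j}|/|A_{n_j}|\rceil$ and
\[
f(x)=\sum_{j\geq1}c_j|A_{n_j}|^{1/2}\sum_{i=1}^{M_j}\gamma_{ji}f_{n_j}(y_{ji}^{-1}x).
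\]
Here the $\gamma_{ji}$ are standard Gaussians, the $y_{ji}$ are uniformly distributed on $Y_{n_j}$, and all are independent. By \eqref{graph} and left-invariance, $\omega_1(L)$ applied to the $j$th term has expected $L^2$ norm $O(j^{1/2}2^{-j})$. Thus, almost surely, $\omega_1(L)f\in L^2$ and $f$ vanishes on $O$.

Fix $x\in O$. Since $xA_{n_j}^{-1}\subset Y_{n_j}$, with probability at least $1-e^{-j}$ there is an $i$ for which $y_{ji}^{-1}x\in A_{n_j}$. Condition on the translations, choose such an $i$, and let $R\in\mathcal R_{n_j}$ realise the maximum in (c) at $y_{ji}^{-1}x$. Then $S_Rf(x)=a\gamma_{ji}+Z$, where $Z$ is independent of $\gamma_{ji}$ and $|a|\gtrsim j^2\omega_2(R)$. Hence $|S_Rf(x)|\geq j\omega_2(R)$ with conditional probability $1-O(1/j)$.

It follows that the event
\[
\max_{R\in\mathcal R_{n_j}}|S_Rf(x)|/\omega_2(R)\geq j
\]
has probability tending to $1$, and so almost surely occurs for infinitely many $j$. Fubini's theorem now gives \eqref{div} for almost every realisation of $f$.
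\end{proof}

\subsection{Groups associated with symmetric matrices}\label{groups}
Let $\Omega_1,\dots,\Omega_m$ be linearly independent real symmetric $d\times d$ matrices, and write $\Omega(\lambda)=\sum_l\lambda_l\Omega_l$. With $z=q+ip$, the law
\[
(z,u)(z',u')=\Bigl(z+z',\,u+u'+\tfrac12(q\cdot\Omega_lp'-p\cdot\Omega_lq')_{l=1}^m\Bigr)
\]
makes $\mathbb C^d\times\R^m$ a stratified group of step two. We equip it with the sub-Laplacian associated with the coordinates $q_j,p_j$. The Fourier transform in $u$ decomposes this operator into the twisted Laplacians
\[
L_\lambda=-\sum_{j}\Bigl[\bigl(\partial_{q_j}-\tfrac i2(\Omega p)_j\bigr)^2+\bigl(\partial_{p_j}+\tfrac i2(\Omega q)_j\bigr)^2\Bigr],\qquad\Omega=\Omega(\lambda).
\]
For a real unit vector $v$ and an integer $K\geq1$, let $\psi_{K,v}(z)=c_K(v\cdot z)^Ke^{-|z|^2/4}$, normalised in $L^2(\mathbb C^d)$ with $c_K>0$. By Stirling's formula,
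\begin{equation}\label{ring}
|\psi_{K,v}|\sim|\Gamma_{K,v}|^{-1/2}\quad\text{on }\;
\Gamma_{K,v}=\bigl\{z:\bigl||v\cdot z|-\sqrt{2K}\bigr|\leq1,\;|z-(v\cdot z)v|\leq1\bigr\}.
\end{equation}

\begin{lemma}\label{eigen}
Suppose that $\Omega=\Omega(\lambda)$ is invertible and that $\Omega v=\omega v$ with $\omega>0$. Let $B=|\Omega|^{1/2}$. Then
\[
\varphi(z)=(\det B)\,\psi_{K,v}(Bz)
\]
is a unit eigenfunction of $L_\lambda$ with eigenvalue $2K\omega+\tr|\Omega|$. If $\varphi_0$ is defined in the same way from $\Omega_0$, $v_0$ and $B_0=|\Omega_0|^{1/2}$, then
\[
\|\varphi-\varphi_0\|_2\lesssim K^{1/2}|v-v_0|+K\|BB_0^{-1}-I\|.
\]
\end{lemma}

\begin{proof}
Diagonalising $\Omega$ writes $L_\lambda$ as a sum of operators $-\Delta+\omega_j^2|z_j|^2/4-i\omega_j\partial_{\theta_j}$ on $\mathbb C$. Such an operator has eigenvalue $|\omega_j|$ on $e^{-|\omega_j||z_j|^2/4}$ and, if $\omega_j>0$, eigenvalue $(2K+1)\omega_j$ on $z_j^Ke^{-\omega_j|z_j|^2/4}$. This proves the first claim.

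For the second, $\langle\psi_{K,v},\psi_{K,v_0}\rangle=(v\cdot v_0)^K$, so that $\|\psi_{K,v}-\psi_{K,v_0}\|_2\lesssim K^{1/2}|v-v_0|$. We may assume that $BB_0^{-1}=e^Y$ with $\|Y\|\lesssim\|BB_0^{-1}-I\|$, as otherwise the bound is trivial. The unitary group $\psi\mapsto e^{s\tr Y}\psi(e^{sY}\cdot)$ has generator $(Yz)\cdot\nabla+\tr Y$. Applied to $\psi_{K,v}$ this has norm $O(K\|Y\|)$, because $\psi_{K,v}$ is an eigenfunction of a harmonic oscillator with eigenvalue $O(K)$.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{secmain}

Our group is a product $G_1\times G_2$. On $G_1$ we realise, by spectral projections, a version of Menshov's classical example \cite{Men}, which is based on the Hilbert kernel. The factor $G_2$ carries the resulting large partial sums off the support of the function.

Let $n$ be large, and put
\[
\varepsilon=1/n,\qquad T=n^{C_1},\qquad t=1/T,
\]
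where $C_1$ is a large integer to be fixed below.

\subsection{A model operator}
On $\R^3\times\R\times\R$, with coordinates $(q,y,u)$, consider the vector fields
\[
Z_j=\partial_{q_j}\;\;(1\leq j\leq3),\qquad Z_4=t^4\partial_y+t^2q_2q_3\partial_u,\qquad Z_5=(t^{-4}+\tfrac12t^4W)\partial_u,
\]
where
\[
W=|q|^2-5-t^4\bigl(\tfrac12q_2^2+\tfrac12q_3^2-\tfrac14\bigr)-2t^6\varepsilon q_1q_3+t^7y.
\]
On functions $e^{iu}\phi(q,y)$ they act by first-order operators $\mathcal Z_j$ on $\phi$. Writing $D=-i\partial_y$, we have
\begin{equation}\label{model}
\mathcal H:=-\sum_j\mathcal Z_j^2=t^{-8}+H_0+t^4P+t^6M+t^7y+t^8(D^2+\tfrac14W^2),
\end{equation}
with
\[
H_0=-\Delta_q+|q|^2-5,\qquad P=(q_2^2-\tfrac12)(q_3^2-\tfrac12),\qquad M=2q_3(q_2D-\varepsilon q_1).
\]
The kernel of $H_0$ has the real orthonormal basis $e_j=cq_je^{-|q|^2/2}$, $1\leq j\leq3$. Let $r=(D^2+\varepsilon^2)^{1/2}$, and define an isometry $J_0:L^2(\R)\to L^2(\R^4)$ by
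\[
J_0g=e_1\,Dr^{-1}g+e_2\,\varepsilon r^{-1}g.
\]
The next lemma says that a small correction of $J_0$ intertwines $\mathcal H$ with a multiplication operator.

\begin{lemma}\label{intertwine}
There are an absolute constant $C\in\mathbb N$ and a linear map $J$ from $C_c^\infty([0,n])$ to $\mathcal S(\R^4)$ such that, with $\|g\|_*=n^C\max_{k\leq C}\|g^{(k)}\|_\infty$,
\begin{gather*}
\|Jg-J_0g\|_2\lesssim t\|g\|_*,\qquad\|\mathcal Z_jJg\|_2\lesssim t^{-4}\|g\|_*,\\
\|\mathcal HJg-J((t^{-8}+t^7y)g)\|_2\lesssim t^8\|g\|_*.
\end{gather*}
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $\ker H_0$ in the variable $q$. The polynomial $q_i^2-\frac12$ has mean zero against $e^{-q_i^2}$, which together with parity gives $\Pi P\Pi=0$. For $i\neq j$ the operator $\Pi(2q_iq_j)\Pi$ interchanges $e_i$ and $e_j$ and annihilates the third basis vector. Hence
\[
\Pi MJ_0=0,\qquad\Pi M(e_3h)=e_2\,Dh-e_1\,\varepsilon h.
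\]
Since $[y,m(D)]=im'(D)$, we also have
\begin{equation}\label{comm}
[y,J_0]g=i\bigl(e_1\,\varepsilon^2r^{-3}g-e_2\,\varepsilon Dr^{-3}g\bigr)=-\Pi MJ_1g,
\end{equation}
where $J_1g=e_3\,i\varepsilon r^{-3}g$. Now define
\[
J_2=-H_0^{-1}(I-\Pi)(P+t^2M)(J_0+tJ_1),\qquad J=J_0+tJ_1+t^4J_2.
\]
Here $H_0^{-1}$ is applied only to finitely many Hermite functions orthogonal to $\ker H_0$. By construction,
\[
(H_0+t^4P+t^6M)J=t^7\Pi MJ_1+t^8(P+t^2M)J_2.
\]
Using \eqref{model} and \eqref{comm}, it follows that
\[
\mathcal HJ-J(t^{-8}+t^7y)=t^8\Bigl([y,J_1]+t^3[y,J_2]+(P+t^2M)J_2+(D^2+\tfrac14W^2)J\Bigr).
\]
Applied to $g$, the operator in parentheses gives a sum of $O(1)$ terms of the form $h(q)y^jD^kr^{-l}g$. The exponents and coefficients are bounded, and $h$ belongs to a fixed finite set of Schwartz functions. The same is true of $J_1g$, $J_2g$ and $t^4\mathcal Z_jJg$. Since $r\geq1/n$ and $g$ is supported in $[0,n]$, Plancherel's theorem bounds each such term by a multiple of $\|g\|_*$, provided $C$ is large enough.
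\end{proof}

\subsection{Lifting to a free group}
Let $G_1$ be the free nilpotent group of step three on generators $X_1,\dots,X_5$, with sub-Laplacian $L_1$. We lift $\mathcal H$ to $G_1$ in the standard way; see \cite{MWZ} for a recent use of this device.

The fields $Z_j$ lie in the Lie algebra spanned by the $\partial_{q_j}$, $\partial_y$ and $p(q,y)\partial_u$ with $\deg p\leq2$. This algebra is nilpotent of step three, and its group acts on $\R^5$. The assignment $X_j\mapsto Z_j$ therefore integrates to a right action of $G_1$ on $\R^5$. For $\phi\in\mathcal S(\R^4)$, let $\widetilde\phi(x)$ be the value of $e^{iu}\phi(q,y)$ at the point $0\cdot x$. Then $X_j\widetilde\phi=\widetilde{\mathcal Z_j\phi}$, and in exponential coordinates
\[
|\widetilde\phi(x)|=|\phi(x_1,x_2,x_3,t^4x_4)|.
\]
Fix $\chi\in C_c^\infty(G_1)$ equal to $1$ on the unit cube, and set
\[
U\phi(x)=T^{22}\chi(x)\widetilde\phi(\delta_{T^{12}}x).
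\]
Then $\|U\phi\|_2\lesssim\|\phi\|_2$, and by the Leibniz rule,
\[
\|L_1U\phi-T^{24}U\mathcal H\phi\|_2\lesssim\|\phi\|_2+T^{12}\sum_j\|\mathcal Z_j\phi\|_2.
\]
Writing $\mathcal A=T^{-17}(L_1-T^{32})$, Lemma \ref{intertwine} gives
\begin{equation}\label{approx}
\|\mathcal AUJg-UJ(yg)\|_2\lesssim t\|g\|_*.
\end{equation}
Differentiating $e^{-is\mathcal A}UJ(e^{isy}g)$ in $s$, we deduce that
\[
\|e^{is\mathcal A}UJg-UJ(e^{isy}g)\|_2\lesssim t(1+|s|)^{C+1}\|g\|_*.
\]
Suppose that $g$ is supported in an interval $I\subset[0,n]$, and let $I^*$ be the $\frac18$-neighbourhood of $I$. Choose a smooth $\beta$, equal to $1$ on $I$ and supported in $I^*$, with $|\widehat\beta(s)|\lesssim n(1+|s|)^{-C-3}$. Fourier inversion gives $\|\beta(\mathcal A)UJg-UJg\|_2\lesssim tn\|g\|_*$, and hence
\begin{equation}\label{specloc}
\|(I-\one_{I^*}(\mathcal A))UJg\|_2\lesssim tn\|g\|_*.
\end{equation}

Now fix a nonzero smooth function $\vartheta\geq0$ supported in $[-\frac14,\frac14]$, and let
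\[
g_N(y)=n^{-1/2}\sum_{k=1}^N\vartheta(y-k+\tfrac12),\qquad F_N=UJg_N\qquad(1\leq N\leq n).
\]
We take $C_1=C+2$. By Lemma \ref{intertwine} and \eqref{specloc}, for $1\leq N<n$ the following hold up to errors of $L^2$ norm $O(1/n)$:
\begin{equation}\label{pieces}
\begin{gathered}
F_N=UJ_0g_N,\qquad F_N=\one_{[1/8,\,N-1/8]}(\mathcal A)F_N,\\
F_n-F_N=\one_{[N+1/8,\,n]}(\mathcal A)(F_n-F_N).
\end{gathered}
\end{equation}
Also $\|F_N\|_2\lesssim1$ for all $N$, and $\|L_1F_n\|_2\lesssim T^{O(1)}$ by \eqref{approx}.

The identity $r^{-1}=\frac2\pi\int_0^\infty(D^2+\varepsilon^2+s^2)^{-1}ds$ shows that, away from the origin, the convolution kernel of $Dr^{-1}$ is
\[
\frac{i\sgn y}{\pi}\int_0^\infty e^{-|y|\sqrt{\varepsilon^2+s^2}}\,ds.
\]
Its modulus is at least $e^{-\varepsilon|y|}/(\pi|y|)$. If $n/2\leq y<n$ and $N=\lfloor y\rfloor$, then $g_N$ is supported to the left of $y$. Thus $Dr^{-1}g_N(y)$ is purely imaginary, with modulus $\gtrsim n^{-1/2}\log n$, while $r^{-1}g_N(y)$ is real. Let $A'$ be the set of $x$ in the unit cube with $T^{12}(x_1,x_2,x_3)\in[1,2]^3$ and $T^8x_4\in[n/2,n)$. Then $|A'|\sim nT^{-44}$, and we have shown that
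\begin{equation}\label{menshov}
\max_{1\leq N<n}|UJ_0g_N|\gtrsim(\log n)|A'|^{-1/2}\quad\text{on }A'.
\end{equation}

\subsection{A nearly trapped wave}
Let $G_2$ be the group of Section \ref{groups} associated with
\[
\Omega(b,\nu)=\begin{pmatrix}0&b\\ b&-\nu\end{pmatrix},
\]
and let $L_2$ be its sub-Laplacian. Put $K=T^{20}$ and $\lambda_0=(K^2,K^3-K)$. The matrix $\Omega_0=\Omega(\lambda_0)$ has eigenvalues $K$ and $-K^3$, and the first has a unit eigenvector $v_0$ parallel to $(1,1/K)$. Let $\varphi_0$ be the eigenfunction of order $K$ given by Lemma \ref{eigen}. Writing $\theta=\arg(v_0\cdot z)$, define
\[
\Phi_k(z,u)=e^{ik\theta}\varphi_0(z)e^{i\lambda_0\cdot u}\chi_2(u),\qquad k\in\mathbb Z,
\]
where $\chi_2\in C_c^\infty(\R^2)$ equals $1$ on the unit ball.

\begin{lemma}\label{trap}
Let $E_*=K^3+2K^2+K$ and $I_k=E_*+2kK+[-T^2,T^2]$. If $|k|\leq T$ then $\|\Phi_k-\one_{I_k}(L_2)\Phi_k\|_2\lesssim1/T$.
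\end{lemma}

\begin{proof}
By the decay of $\widehat\chi_2$ it suffices to consider $|\lambda-\lambda_0|\leq T$. The positive eigenvalue $\omega$ of $\Omega(\lambda)$ is $K+O(T)$, and satisfies $\omega=b^2/(\omega+\nu)$. Hence
\[
\omega=K+O(T/K).
\]
Its eigenvector $v$ is parallel to $(1,\omega/b)$, so $|v-v_0|\lesssim TK^{-3}$. The other eigenvalue is $-K^3+O(T)$. These three estimates give $\|B-B_0\|\lesssim TK^{-3/2}$, and thus $\|BB_0^{-1}-I\|\lesssim TK^{-2}$.

By Lemma \ref{eigen}, the eigenfunction of $L_\lambda$ of order $K+k$ has eigenvalue $E_*+2kK+O(T)$, and is within $O(T/K)$ of the eigenfunction of $L_{\lambda_0}$ of the same order. The latter is within $O(|k|K^{-1/2})$ of $e^{ik\theta}\varphi_0$, since their inner product is
\[
\frac{\Gamma(K+k/2+1)}{\sqrt{\Gamma(K+1)\Gamma(K+k+1)}}=1-O(k^2/K).
\]
Plancherel's theorem in $u$ completes the proof.
\end{proof}

Fix a nonzero smooth periodic function $a(\theta)=\sum_ka_ke^{ik\theta}\geq0$ which vanishes when $\cos\theta\geq0$, and let
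\[
\Phi=a(\theta)\Phi_0=\sum_ka_k\Phi_k.
\]
Then $a_0>0$, and $\Phi$ vanishes where $\operatorname{Re}(v_0\cdot z)\geq0$. We have $\|\Phi\|_2\lesssim1$ and $\|L_2\Phi\|_2\lesssim T^{O(1)}$; the singularity of $\theta$ is absorbed by the factor $(v_0\cdot z)^K$. Let
\[
A''=\{(z,u):B_0z\in\Gamma_{K,v_0},\;|\theta|\leq\pi/4,\;|u|\leq1\}.
\]
On $A''$ we have $|v_0\cdot z|=\sqrt2+O(K^{-1/2})$. Thus $A''$ lies in a fixed compact set, and $\operatorname{Re}(v_0\cdot z)\geq\frac12$ on it. By \eqref{ring}, $|\Phi_0|\gtrsim|A''|^{-1/2}$ on $A''$.

\subsection{Completion of the proof}
On $G=G_1\times G_2$, with $L=L_1+L_2$, let
\[
f_n=F_n\otimes\Phi,\qquad A_n=A'\times A'',\qquad R_N=E_*+T^{32}+NT^{17},
\]
and $\mathcal R_n=\{R_N:0\leq N<n\}$. Conditions (a) and (b) of Proposition \ref{super} hold for $f_n$ by the preceding remarks.

Let $1\leq N<n$. By \eqref{pieces} and Lemma \ref{trap}, the following hold up to errors of norm $O(1/n)$. The function $F_N\otimes\Phi_0$ has spectrum in $(R_0,R_N]$, and $(F_n-F_N)\otimes\Phi_0$ has spectrum above $R_N$, because $T^2<T^{17}/8$. For $0<|k|\leq T$, the spectrum of $F_n\otimes\Phi_k$ misses $(R_0,R_N]$, because $K>nT^{17}$. Since the $a_k$ decay rapidly, we conclude that
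\[
\|(S_{R_N}-S_{R_0})f_n-a_0\,(UJ_0g_N)\otimes\Phi_0\|_2\lesssim1/n.
\]
Let $\mathcal E_n$ be the sum over $N$ of the moduli of these errors. Then $\|\mathcal E_n\|_2\lesssim1$, and \eqref{menshov} gives (c) with $\alpha=1$. This proves Theorem \ref{main}.

\section{The proof of Theorem \ref{steptwo}}\label{sectwo}

Here we find an eigenvalue of $L_\lambda$ whose level sets, in a suitable plane of central frequencies, are nearly straight lines through a point. Varying $R$ then rotates a directional Hilbert transform. As in Fefferman's work on the ball multiplier \cite{Fef}, we test these transforms on a Besicovitch set.

\subsection{A Besicovitch set}
Let $n=2^m$ and $\Sigma=\{j/n:0\leq j<n\}$. For functions on $\R^2$, with coordinates $(w,y)$, write
\[
H_ag(w,y)=\frac1\pi\,\mathrm{p.v.}\!\int g(w-s,y-as)\,\frac{ds}s.
\]
We use the following version of the Perron tree; see Keich \cite{Keich}.

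\begin{lemma}\label{besi}
There are a smooth function $0\leq g\leq1$, supported in $[0,1]\times[-3,3]$, and a set $A^0\subset[2,3]\times[-1,4]$ of measure $1$, such that $\|g\|_2^2\lesssim1/m$, $\|\nabla^kg\|_2\lesssim_kn^k$, and $\max_{a\in\Sigma}H_ag\gtrsim1$ on $A^0$.
\end{lemma}

\begin{proof}
For $a=\sum_{i=1}^m\epsilon_i2^{-i}$, with $\epsilon_i\in\{0,1\}$, let $\ell_a(w)=\sum_i\epsilon_i2^{-i}(w-i/m)$. If $(k-1)/m\leq w\leq k/m$, the terms with $i>k$ contribute at most $3\cdot2^{-k}/m$. The $2/n$-neighbourhood of $\{\ell_a(w):a\in\Sigma\}$ therefore has measure $O(1/m+2^{k-m})$. Integrating in $w$, the set
\[
\{(w,y):0\leq w\leq1,\;|y-\ell_a(w)|\leq2/n\text{ for some }a\in\Sigma\}
\]
has measure $O(1/m)$. Mollifying at scale $1/(10n)$, we obtain a function $g$ supported in this set, with the stated bounds, which equals $1$ whenever $\frac14\leq w\leq\frac34$ and $|y-\ell_a(w)|\leq1/(2n)$ for some $a$.

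If $w\geq2$ then $w-i/m$ decreases in $i$ and is at least $1$. By considering the first digit at which two slopes differ, we see that the numbers $\ell_a(w)$ are $1/n$-separated. Hence
\[
A^0=\{(w,y):2\leq w\leq3,\;|y-\ell_a(w)|\leq1/(2n)\text{ for some }a\in\Sigma\}
\]
has measure $1$. At a point of $A^0$, the corresponding slope $a$ gives $H_ag\geq1/(6\pi)$.
\end{proof}

Let $(\tau,\eta)$ be the variables dual to $(w,y)$, and let $H$ be the Hilbert transform in $y$. The Fourier projection onto $\{\tau/\eta\geq-a\}$ is $\Pi_a=\frac12(I-HH_a)$. Put $h=m^{1/2}Hg$. Then $\|h\|_2\lesssim1$, the function $h$ vanishes for $w\notin[0,1]$, and $\Pi_ah=\frac12(h+m^{1/2}H_ag)$. Consequently
\begin{equation}\label{kakeya}
\max_{a\in\Sigma}|\Pi_ah|\gtrsim(\log n)^{1/2}\quad\text{on }A^0.
\end{equation}

\subsection{The group and its spectrum}
Let $G=\mathbb C^4\times\R^6$ be the group associated with
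\[
\Omega(\tau,\xi,\sigma,\mu,b,\nu)=
\begin{pmatrix}
0&\sigma&\tau&b\\
\sigma&\mu&\xi&0\\
\tau&\xi&\mu&0\\
b&0&0&-\nu
\end{pmatrix}.
\]
Write $\lambda=(\tau,\xi,\lambda')$ and $u=(w,y,u')$. In this section we take
\[
T=n^2,\qquad K=T^{12},\qquad\xi=T^{14}\eta,\qquad\lambda_0'=(T^6,T^{28},T^{40},T^{52}-T^{28}).
\]
Our reference matrix is $\Omega_0=\Omega(0,0,0,T^{28},T^{40},T^{52}-T^{28})$. It has the triple eigenvalue $T^{28}$, with a unit eigenvector $v_0$ parallel to $(1,0,0,T^{-12})$. Its remaining eigenvalue is $-T^{52}$, with eigenvector $v_-=(-T^{-12},0,0,1)$. Let $\varphi_0$ be the function of order $K$ associated with $\Omega_0$ and $v_0$ in Lemma \ref{eigen}, and let $E_0=2KT^{28}+\tr|\Omega_0|$.

\begin{lemma}\label{fan}
Suppose that
\begin{equation}\label{good}
|\tau|\leq T,\qquad T^{-1}\leq|\eta|\leq T,\qquad|\lambda'-\lambda_0'|\leq T.
\end{equation}
Then $L_\lambda$ has a unit eigenfunction within $O(1/T)$ of $\varphi_0$, with eigenvalue
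\[
E(\lambda)=E_0-4T^4\tau/\eta+O(T).
\]
\end{lemma}

\begin{proof}
For $|\omega-T^{28}|\leq1$ put $s=\omega-\mu=O(T)$. The vector
\[
\widetilde v=\Bigl(1,\;\frac{s\sigma+\xi\tau}{s^2-\xi^2},\;\frac{s\tau+\xi\sigma}{s^2-\xi^2},\;\frac b{\omega+\nu}\Bigr)
\]
satisfies the last three rows of the equation $\Omega\widetilde v=\omega\widetilde v$. The first row reads
\begin{equation}\label{secular}
\omega=\frac{s(\sigma^2+\tau^2)+2\sigma\tau\xi}{s^2-\xi^2}+\frac{b^2}{\omega+\nu}.
\end{equation}
By \eqref{good} we have $|\xi|\geq T^{13}$, $|\tau/\eta|\leq T^2$ and $\sigma=T^6(1+O(T^{-5}))$. The first term on the right of \eqref{secular} is therefore $-2T^{-8}\tau/\eta+O(T^{-11})$, and the second is $T^{28}+O(T^{-11})$. By the intermediate value theorem, \eqref{secular} has a solution
\[
\omega=T^{28}-2T^{-8}\tau/\eta+O(T^{-11}).
\]
The corresponding unit eigenvector $v=\widetilde v/|\widetilde v|$ satisfies $|v-v_0|\lesssim T^{-7}$.

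Since $\|\Omega-\Omega_0\|\lesssim T^{15}$, the matrix $\Omega$ has exactly one negative eigenvalue $\omega_-$, and all of its eigenvalues have modulus at least $T^{28}/2$. Direct calculation gives $(\Omega-\Omega_0)v_-=O(T)$. Hence $\omega_-=-T^{52}+O(T)$, and
\[
\tr|\Omega|=2\mu-\nu-2\omega_-=\tr|\Omega_0|+O(T).
\]
This gives the stated formula for $E(\lambda)=2K\omega+\tr|\Omega|$.

The function $\max(|s|,T^{28}/2)^{1/2}$ has Lipschitz constant $O(T^{-14})$, and so the same is true of its action on symmetric matrices in the Hilbert--Schmidt norm. Thus $\|B-B_0\|\lesssim T$ and $\|BB_0^{-1}-I\|\lesssim T^{-13}$. Lemma \ref{eigen} now gives $\|\varphi-\varphi_0\|_2\lesssim1/T$.
\end{proof}

\subsection{Completion of the proof}
Fix $\chi\in C_c^\infty(\R^4)$ equal to $1$ on the unit ball. For $F\in L^2(\R^2)$ define
\[
\mathcal UF(z,w,y,u')=\varphi_0(z)\,e^{i\lambda_0'\cdot u'}\chi(u')\,T^7F(w,T^{14}y).
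\]
Let $f_n=\mathcal Uh$, and let $\mathcal R_n$ consist of the numbers $R_a=E_0+4T^4a$ with $a\in\Sigma$. We claim that
\begin{equation}\label{transfer}
\|S_{R_a}f_n-\mathcal U\Pi_ah\|_2^2\lesssim m/n^2.
\end{equation}
To see this we apply Plancherel's theorem in $u$, noting that $|\widehat h|=m^{1/2}|\widehat g|$.

The frequencies violating \eqref{good} contribute $O(mn^2T^{-2}+mT^{-1})$. For the upper bounds in \eqref{good} this follows from the decay of $\widehat\chi$ and the estimate $\|\nabla g\|_2\lesssim n$. For the lower bound it follows from $\sup_\eta\int|\widehat g(\tau,\eta)|^2d\tau\lesssim1$.

When \eqref{good} holds, Lemma \ref{fan} gives
\[
\|\one_{[0,R_a]}(L_\lambda)\varphi_0-\one_{[0,R_a]}(E(\lambda))\varphi_0\|_2\lesssim1/T.
\]
Moreover, the conditions $E(\lambda)\leq R_a$ and $\tau/\eta\geq-a$ agree unless $|\tau+a\eta|\lesssim T^{-2}$. This exceptional set of pairs $(\tau,\eta)$ has measure $O(1/T)$, and so contributes $O(m/T)$, as $|\widehat g|\lesssim1$. This proves \eqref{transfer}.

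Let $\mathcal E_n$ be the $\ell^2$ sum over $a\in\Sigma$ of the errors in \eqref{transfer}, so that $\|\mathcal E_n\|_2\lesssim1$, and let
\[
A_n=\{(z,w,y,u'):B_0z\in\Gamma_{K,v_0},\;(w,T^{14}y)\in A^0,\;|u'|\leq1\}.
\]
These sets lie in a fixed compact subset of $\{w\geq2\}$, while $f_n$ vanishes on $\{w>1\}$. This gives condition (a) of Proposition \ref{super}. Condition (b) follows from the derivative bounds on $g$ and the explicit form of $\varphi_0$. Condition (c), with $\alpha=\frac12$, follows from \eqref{ring} and \eqref{kakeya}. This proves Theorem \ref{steptwo}.

\section{Proof of Theorem \ref{positive}}\label{secpos}

Let $Q$ be the homogeneous dimension of $G$. We use three standard facts.
\begin{itemize}
\item[(F1)] $\|F(L)\|_{L^2\to L^\infty}^2=c\int_0^\infty|F(s)|^2s^{Q/2-1}ds$; see \cite{Christ}.
\item[(F2)] If $F$ ranges over a bounded subset of $\mathcal S(\R)$, then the convolution kernels of $F(L)$ range over a bounded subset of $\mathcal S(G)$; see \cite{Hul}.
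\item[(F3)] $\|X_iX_jg\|_2\lesssim\|Lg\|_2$; see \cite{Fol}.
\end{itemize}
Let $(z,u)$ be exponential coordinates, let $U_l=\partial_{u_l}$, and let $\Lambda=(-\sum_lU_l^2)^{1/2}$. The operators $L$ and $\Lambda$ have a joint spectral resolution, and $\Lambda\lesssim L$ by (F3).

Fix $\chi\in C_c^\infty(G)$ with support disjoint from that of $f$. Let $N$ be a large power of $2$, and set $M_N=\sup_{N\leq R\leq2N}|S_Rf|$. We shall prove that
\begin{equation}\label{goal}
\|\chi M_N\|_2\lesssim(\log N)^{1/2}\|\one_{[N/4,4N]}(L)f\|_2+N^{-1/4}\|f\|_2.
\end{equation}
This implies that $\sum_N\|\chi M_N\|_2^2/\log N<\infty$, and that $\sum_N\|\chi M_N\|_2^2<\infty$ when $(\log(2+L))^{1/2}f\in L^2$. Both assertions of Theorem \ref{positive} follow.

\subsection{Two propagation estimates}
The first estimate shows that waves of large central frequency move slowly. It is here that the M\'etivier condition is used.

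\begin{lemma}\label{slow}
Suppose that $g=\one_{[0,4N]}(L)g$. Then
\[
\|\chi e^{isL}g\|_2\leq\|\chi g\|_2+C|s|N^{1/2}\|g\|_2.
\]
If in addition $g=\one_{[1,\infty)}(\Lambda)g$, then
\[
\|\chi e^{isL}g\|_2\leq\|\chi g\|_2+C(N^{1/2}+|s|N)\|\Lambda^{-1}g\|_2.
\]
\end{lemma}

\begin{proof}
We have $[L,\chi]=(L\chi)-2\sum_j(X_j\chi)X_j$. The first estimate follows on differentiating $e^{-isL}\chi e^{isL}g$ in $s$.

For the second, let $\mathcal J$ be the matrix of central vector fields $\mathcal J_{jk}=[X_j,X_k]$, so that $[L,X_k]=-2\sum_j\mathcal J_{jk}X_j$. By the M\'etivier condition, the entries of $\mathcal J^{-1}$ are Fourier multipliers in $u$ of size $O(|\lambda|^{-1})$. The operators $Y_j=-\frac12\sum_k(\mathcal J^{-1})_{kj}X_k$ satisfy $[L,Y_j]=X_j$. For $g$ as in the statement, (F3) gives
\[
\|Y_jg\|_2\lesssim N^{1/2}\|\Lambda^{-1}g\|_2,\qquad\|g\|_2+\|X_iY_jg\|_2\lesssim N\|\Lambda^{-1}g\|_2.
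\]
Let $\widetilde\chi=\chi+2\sum_j(X_j\chi)Y_j$. Then
\[
[L,\widetilde\chi]=(L\chi)+2\sum_j[L,X_j\chi]Y_j.
\]
Hence $\|(\widetilde\chi-\chi)g\|_2\lesssim N^{1/2}\|\Lambda^{-1}g\|_2$ and $\|[L,\widetilde\chi]g\|_2\lesssim N\|\Lambda^{-1}g\|_2$. The same bounds apply to $e^{isL}g$, and it remains to differentiate $e^{-isL}\widetilde\chi e^{isL}g$.
\end{proof}

The second estimate shows that waves of small central frequency escape. Fix a Schwartz function $W\geq0$ on $\R$ with compactly supported Fourier transform, and for $\delta>0$ define the seminorm
\[
b_\delta(g)=\Bigl(\int\|\chi e^{isL}g\|_2^2\,W(\delta s)\,\delta\,ds\Bigr)^{1/2}.
\]

\begin{lemma}\label{fast}
Suppose that $\kappa\geq N^{1/2}$ and $g=\one_{[N/4,4N]}(L)\one_{[0,\kappa]}(\Lambda)g$. Then
\[
b_\delta(g)\lesssim(\delta\kappa/N)^{1/3}\|g\|_2.
\]
\end{lemma}

\begin{proof}
We may assume that $\rho=\delta\kappa/N\leq1$. Partition $\R$ into intervals $I$ of length $\delta$, and let $g_I=\one_I(L)g$. The function $s\mapsto\langle\chi e^{isL}g_I,\chi e^{isL}g_{I'}\rangle$ has Fourier support in the closure of $I-I'$. Its integral against $W(\delta s)$ therefore vanishes unless $\operatorname{dist}(I,I')\lesssim\delta$. Hence $b_\delta(g)^2\lesssim\sum_Ib_\delta(g_I)^2$, and it suffices to show that $\|\chi g\|_2\lesssim\rho^{1/3}\|g\|_2$ when $g=g_I$.

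Let $V_rg=e^{Qr/2}g\circ\delta_{e^r}$. This unitary group has generator $\sum_jz_jX_j+2\sum_lu_lU_l+Q/2$, and multiplies the spectra of $L$ and $\Lambda$ by $e^{2r}$. Thus
\[
\|\chi(V_rg-g)\|_2\lesssim r\kappa\|g\|_2\qquad(0\leq r\leq1).
\]
Let $M=\lceil\rho^{-2/3}\rceil$ and $r_j=10j\delta/N$ for $0\leq j<M$, so that $r_j\kappa\leq10\rho^{1/3}$. The functions $V_{r_j}g$ have disjoint spectra for $L$, so their average has norm $M^{-1/2}\|g\|_2\leq\rho^{1/3}\|g\|_2$. Comparing $\chi g$ with $\chi$ times this average proves the lemma.
\end{proof}

\subsection{The maximal estimate}
Choose $\beta_0\in C_c^\infty(\R)$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Choose a smooth $\beta$ supported in $[\frac14,4]$, with $\beta=1-\beta_0$ on $[0,2]$, and let $f_N=\beta(L/N)f$. For $N\leq R\leq2N$,
\[
S_Rf=\beta_0(L/N)f+\one_{(-\infty,0]}(L-R)f_N.
\]
Let $\Theta(s)=\int_s^\infty\phi$, where $\phi$ has integral $1$ and $\widehat\phi\in C_c^\infty$. Then $\psi(s)=\Theta(2s)-\Theta(s)$ satisfies $\widehat\psi\in C_c^\infty$, and we may take $W\geq|\widehat\psi|$ in the definition of $b_\delta$. Telescoping gives
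\[
\one_{(-\infty,0]}(s)=\Theta(s/N)+\sum_\delta\psi(s/\delta)+e(s),
\]
where $\delta$ runs over the $O(\log N)$ powers of $2$ in $[N^{-Q-2},N]$, and $\|e\|_2^2\lesssim N^{-Q-2}$.

By (F1), the term $e(L-R)f_N$ is $O(N^{-1}\|f\|_2)$ pointwise. By (F2), scaling and the separation of the supports, the same bound holds on $\supp\chi$ for $\beta_0(L/N)f$, $\Theta((L-R)/N)f_N$ and $f_N$ itself. These bounds are uniform in $R$. By Fourier inversion,
\[
\sup_R|\psi((L-R)/\delta)f_N|\lesssim\int|\widehat\psi(s)|\,|e^{isL/\delta}f_N|\,ds.
\]
It follows that
\begin{equation}\label{sumb}
\|\chi M_N\|_2\lesssim\sum_\delta b_\delta(f_N)+N^{-1}\|f\|_2.
\end{equation}
We estimate each summand in terms of $\kappa=N/\delta$.

\subsubsection*{Case 1: $\kappa<N^{1/2}$}
The first part of Lemma \ref{slow} gives
\[
b_\delta(f_N)\lesssim\kappa N^{-1/2}\|f_N\|_2+N^{-1}\|f\|_2.
\]

\subsubsection*{Case 2: $\kappa\geq N^{1/2}$}
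Write $f_N=g^-+g^+$, with $g^-=\beta_0(\Lambda/\kappa)f_N$. The operator $\beta_0(\Lambda/\kappa)$ is convolution in $u$ with a Schwartz function at scale $1/\kappa$, so its commutator with $\chi$ has norm $O(1/\kappa)$. Thus $\|\chi g^+\|_2\lesssim N^{-1/2}\|f\|_2$, and the second part of Lemma \ref{slow} gives
\[
b_\delta(g^+)\lesssim\kappa\|\Lambda^{-1}g^+\|_2+N^{-1/2}\|f\|_2.
\]
Let $\Lambda'=\max(\Lambda,N^{1/2})$. We decompose $g^-$ according to the dyadic size of $\Lambda'$, and apply Lemma \ref{fast} to each piece. The Cauchy--Schwarz inequality then gives $b_\delta(g^-)\lesssim\|(\Lambda'/\kappa)^{1/4}g^-\|_2$. Altogether,
\[
b_\delta(f_N)\lesssim\bigl\|\min(\Lambda'/\kappa,\kappa/\Lambda')^{1/4}f_N\bigr\|_2+N^{-1/2}\|f\|_2.
\]

Squaring and summing over both cases, the spectral theorem yields
\[
\sum_\delta b_\delta(f_N)^2\lesssim\|f_N\|_2^2+N^{-1}(\log N)\|f\|_2^2.
\]
Inequality \eqref{goal} follows from \eqref{sumb} and the Cauchy--Schwarz inequality.

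\end{document}
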